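\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[teo]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
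\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Conductivity exponent and scaling limit of conductances\\ for scale-invariant Poisson stick soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study electrical conduction in the scale-invariant Poisson stick soup, with
the sticks shorter than $r$ removed. At small intensity we prove an exact power
law: there is $\zeta>0$ such that effective conductances, multiplied by
$r^{\zeta}$, converge almost surely, at a polynomial rate, to non-degenerate
limits. Equivalently, the extremal length of the vacant circuits in an annulus
has a scaling limit. We deduce that Brownian motion short-circuited by the sticks
has a superdiffusive scaling limit. The power law also holds for the Brownian
loop soup at small intensity and for Mandelbrot's fractal percolation with
retention probability close to one.

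\vspace{0.3cm}\noindent {\it Keywords:} Continuum percolation; Poisson stick
soup; conductivity exponent; homogenization; renormalization
\end{abstract}

\section{Introduction}

Percolation models were introduced to describe transport through disordered
materials. Whether a path exists is only the first question about such a
material. The second is how much current it carries. In a medium without a
characteristic length, the answer is expected to be a power of the ratio between
the largest and the smallest scale, and this power is called the
\textit{conductivity exponent}. Laws of this kind are hard to prove, because a
conductance is the value of a variational problem in which all scales interact.

We prove such a law for the \textit{scale-invariant Poisson stick soup} (IPS).
This is the Poisson point process $\xi$ of segments with center $z\in\RR^2$,
length $2R$ and direction $V\in(-\pi/2,\pi/2]$, with intensity
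\[
u\,\mathrm{d}z\otimes 2R^{-3}\mathrm{d}R\otimes \pi^{-1}\mathrm{d}V .
\]
Its law is invariant under all similarities. For $u$ below a threshold
$\bar u>0$, vacant crossings occur at every scale with probability bounded away
from $0$ and $1$ \cite{NW}. Teixeira and Ungaretti \cite{TU} asked whether the
geometry of this phase is critical as well, and proved tightness and H\"older
regularity of its interfaces.

Let $\xi_r$ be the family of sticks of length at least $r$, and regard each of
them as a perfect conductor lying on a sheet of unit conductivity. For a bounded
open set $D$, let $\cA_r(D)$ be the space of continuous functions in
$H^1(\RR^2)$ that vanish outside $D$ and are constant on every stick of $\xi_r$.
The \textit{effective conductance} between a compact set $K\subset D$ and
$\partial D$ is
\begin{equation}\label{eq:cond}
\cC_r(K,D):=\inf\Bigl\{\int|\nabla g|^2;\ g\in\cA_r(D),\ g=1\text{ on }K\Bigr\}.
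\end{equation}
This number also describes the vacant set. When $D$ is simply connected and $K$
is connected, planar duality \cite{Ahl} identifies it with the extremal length of
the circuits around $K$ in $D$ that avoid $\xi_r$. So it is the resistance met by
a current circulating around $K$ when the sticks are insulating cracks. Our main
result is the following.

\begin{teo}\label{teo:main}
There are $u_0,c>0$ and, for each $u\in(0,u_0)$, an exponent $\zeta=\zeta(u)>0$
with the following property. Let $D$ be the interior of a simple polygon and let
$K\subset D$ be a connected finite union of segments. Almost surely on the event
that no finite chain of sticks joins $K$ to $\partial D$, there is
$\cC(K,D)\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
\cC_r(K,D)=\cC(K,D)\,r^{-\zeta}\bigl(1+O(r^{c})\bigr)\qquad\text{as }r\to0 .
\end{equation}
Moreover, $\zeta(u)\to0$ as $u\to0$.
\end{teo}

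On the complementary event $\cC_r(K,D)=\infty$ for small $r$, and we set
$\cC(K,D)=\infty$. The limit is a function of the soup, no subsequence is taken,
and the normalization is a pure power. By scale invariance, $\cC(tK,tD)$ has the
law of $t^{\zeta}\cC(K,D)$.

The Dirichlet integral on $\cA_r(D)$ defines a diffusion, called Brownian motion
with darning \cite{CF}. It sees each cluster of $\xi_r$ as a single point and is
killed on $\partial D$. Let $G_r$ be its Green operator on $L^2(D)$, given by
$\langle f,G_rf\rangle=\sup_{g\in\cA_r(D)}\int(2fg-|\nabla g|^2)$, and let
$P^r_t=\exp(-tG_r^{-1})$ be its semigroup.

\begin{teo}\label{teo:green}
Let $u\in(0,u_0)$ and let $D$ be as above. As $r\to0$, the operators
$r^{-\zeta}G_r$ converge in norm, in probability, to a compact injective operator
$G$. Consequently, for every $t>0$, $P^r_{tr^{\zeta}}$ converges in the same sense
to $\exp(-tG^{-1})$, and these limits form a strongly continuous sub-Markovian
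semigroup.
\end{teo}

Dilating $D$ by a factor $s$ multiplies the time scale of the limit by
$s^{2-\zeta}$, in law. The limit is therefore superdiffusive.

The proof uses little about the shape of a stick, and it covers two classical
random fractals.

\begin{teo}\label{teo:others}
Define $\cC_r$ by \eqref{eq:cond}, using the sets of diameter at least $r$. Then
the conclusion of Theorem~\ref{teo:main} holds, with an exponent $\zeta>0$
depending on the model, for:
\begin{enumerate}
\item[(i)] the Brownian loop soup of small intensity in a bounded domain
containing $\overline D$, where $D$ is a Jordan domain and $K\subset D$ is a
continuum;
\item[(ii)] the squares removed in Mandelbrot's fractal percolation with any base
$b\ge2$ and retention probability close to $1$, where $D=(0,1)^2$, $K\subset D$ is
a closed $b$-adic square, and $r=b^{-n}$.
\end{enumerate}
\end{teo}

\subsection{Previous results}

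Work on scale-invariant soups has mostly concerned connectivity and dimension.
Chayes, Chayes and Durrett \cite{CCD} found the connected phase of fractal
percolation. Nacu and Werner \cite{NW} related the dimension of the carpet of a
soup to a one-arm exponent. Sheffield and Werner \cite{SW} identified the carpets
of the Brownian loop soup \cite{LW} with those of $\mathrm{CLE}_\kappa$; small
intensity corresponds to $\kappa$ close to $8/3$. The results of \cite{TU} are
about subsequential limits of interfaces. We know of no earlier proof, for any of
these three models, that the conductivity exponent exists.

For the deterministic Sierpi\'nski carpet, Barlow and Bass \cite{BB} proved a
power law for resistances up to constants. Convergence of the normalized
resistances was proved much later by Cao and Chen \cite{CC}, after the uniqueness
theorem of \cite{BBKT}. These works rely on reflection symmetries of every cell,
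which a realization of a soup does not have. Among random media, Ding and Wang
\cite{DW} proved tightness of resistances given by the exponential of a Gaussian
free field at high temperature. Miller and Yuan \cite{MY} constructed and
characterized the resistance on gaskets of non-simple conformal loop ensembles,
and the resistance of critical percolation on the triangular lattice converges to
it \cite{DMMY}. Those gaskets can be cut by removing finitely many points, and the
proofs use the theory of SLE. Neither tool is available here.

Multiscale homogenization gives bounds on anomalous exponents \cite{BO}. Armstrong
and Kuusi \cite{AK} and Armstrong, Bou-Rabee and Kuusi \cite{ABK} have developed it
into a rigorous renormalization method, and we follow their point of view.

\subsection{Discussion and idea of proofs}

\noindent\textbf{Renormalization.}
We group the sticks into levels, with a large ratio $L$ between consecutive
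levels, and then take $u$ so small that a typical box contains no stick of the
level just below it. A box is good if it satisfies an upper and a lower energy
bound. One step of homogenization improves the constants in these bounds to
absolute ones, so boxes are good with high probability at every level. This
determines the conductance only up to a bounded factor per level. The errors
accumulate, and do not give an exponent.

\medskip\noindent\textbf{Changing the cutoff.}
The main idea is to compare two cutoffs directly. If $g$ and $g'$ are the
minimizers for the cutoffs $2r$ and $r$, then
\[
\cC_{2r}=\int\nabla g\cdot\nabla g',\qquad
\cC_r-\cC_{2r}=\int\nabla(Tg-g)\cdot\nabla g',
\]
where the linear map $T$ flattens $g$ near the new sticks. Both expressions are
sums of local bilinear forms evaluated on harmonic functions. We show that summing
such forms over a box of the next level is a contraction, except in a single
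direction. Indeed, a harmonic function is locally close to a linear combination of
two fixed ones, so only a $2\times2$ matrix survives averaging, and by symmetry
this matrix is scalar. The errors are now proportional to the size of the form,
and they do not accumulate. Hence the ratio of the two expressions converges
exponentially fast in the number of levels, to a limit that depends neither on the
realization nor on $K$ and $D$.

\medskip\noindent\textbf{Near misses.}
Where two long sticks almost touch, a tiny stick can join them and change the
conductance completely. So $T$ is not a bounded local operation. We flatten each
new stick at the first level at which the long sticks nearby are already
connected, and prove that this level has a sufficiently light tail.

\medskip
Several ingredients are adapted from the literature: the monotone cell energies of
\cite{DM,AS}, the oscillating test functions of \cite{MT}, the cutoff Sobolev
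inequality of \cite{BB2}, and an induction over scales that tolerates isolated
defects, as in \cite{BK}. Subtracting a multiple of one form from another is also
the key step in \cite{BBKT}. We prove the versions that we need.

\medskip\noindent\textbf{Open problems.}
Our argument is perturbative and does not reach all $u<\bar u$. It does not
compute $\zeta$, although the formula for a single stick in a uniform field
suggests $\zeta(u)=\pi u+o(u)$. We also do not treat boxes with free sides, or the
Brownian motion reflected on the sticks.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:soups} isolates the properties of a soup that we use and states a
general form of Theorem~\ref{teo:main}. Section~\ref{sec:hom} performs one step of
homogenization, and Section~\ref{sec:ren} iterates it and controls near misses.
The contraction is proved in Section~\ref{sec:cutoff}, and the theorems in
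Section~\ref{sec:proofs}.

\section{Soups and intersection estimates}\label{sec:soups}

A \textit{continuum} is a compact connected planar set with more than one point.
Diameters are Euclidean. All other distances use the supremum norm, and $F^{+t}$
is the set of points within distance $t$ of $F$. For a square $S$, we write $kS$
for the concentric square with $k$ times its side.

\begin{defi}
Let $\cK$ be a class of continua. A measure $\mu$ on $\cK$ is \textit{tame} if
there are an integer $b\ge2$, a number $\theta\in(0,1]$ and constants $C_t$ such
that the following hold for every $t\ge1$ and every unit square $S$.
\begin{itemize}
\item[\textbf{S1.}] $\cK$ and $\mu$ are invariant under $x\mapsto bx$ and under the
eight symmetries of $\ZZ^2$ that fix $0$. The restriction of $\mu$ to
$\{\diam s<2\}$ is invariant under translations by $\ZZ^2$.
\item[\textbf{S2.}] $\mu(1\le\diam s\le t,\ s\cap S\ne\varnothing)\le C_t$.
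\item[\textbf{S3.}] For every $s'\in\cK$ with $\diam s'\ge1$ and every
$\delta\in(0,1]$,
\[
\int\bigl|s^{+\delta}\cap s'^{+\delta}\cap S\bigr|\,
\I\{1\le\diam s\le t,\ s\cap s'=\varnothing\}\,\mu(\mathrm{d}s)
\le C_t\,\delta^{2+\theta}.
\]
\end{itemize}
The \textit{soup} $\xi$ is the Poisson process with intensity $u\mu$. Its elements
are called \textit{objects}, and $\xi_r$ consists of those with diameter at least
$r$.
\end{defi}

\begin{prop}\label{prop:tame}
The following measures are tame: the intensity of the IPS, with $\cK$ the class of
segments; the Brownian loop measure, with $\cK$ the class of all continua; and the
counting measure on the class $\cK$ of closed $b$-adic squares.
\end{prop}

\begin{proof}
Properties \textbf{S1} and \textbf{S2} are standard, with $b=2$ in the first two
cases. By \textbf{S2}, it suffices to check \textbf{S3} for small $\delta$. For
squares the integral then vanishes, because disjoint $b$-adic squares of diameter
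at least $1$ are at distance at least $1$.

For sticks, fix the length of $s$ and its angle $\vartheta$ with $s'$. The pairs
formed by a point $x\in S$ and a center for $s$, such that $x$ is within $\delta$
of both sticks, have measure $O(\delta^2)$. The two supporting lines meet within
$C\delta/|\sin\vartheta|$ of $x$. If the sticks are disjoint, one of them has an
endpoint within such a distance of $x$, and this improves the bound by the factor
$\min(1,C\delta/|\sin\vartheta|)$. Integration gives $O(\delta^3\log(1/\delta))$.

The loop measure is the image of
$\mathrm{d}z\,(2\pi T^2)^{-1}\mathrm{d}T\,P^T_z$, where $P_z^T$ is the law of the
Brownian bridge from $z$ to $z$ of duration $T$. It is invariant under shifts of
the root. So, at the cost of a factor $3$, we may replace $s^{+\delta}$ by the
neighborhood of the first third of the loop. The root ranges over a bounded set,
and durations $T<\delta^{1/8}$ contribute $O(\exp(-c\delta^{-1/8}))$. Up to time
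$2T/3$ the bridge has density at most $3$ with respect to a Brownian motion $W$.
Let $t_1$ be the first time at which $\dist(W,s')\le2\delta$, and let $t_{i+1}$ be
the first such time after $W$ has moved a distance $4\delta$ from $W_{t_i}$. The
area in question is at most $C\delta^2I$, where $I=\#\{i;\,t_i\le T/3\}$. Let $F$
be the event that $W[0,2T/3]$ avoids $s'$. Beurling's estimate \cite{Law} says
that a Brownian motion started within distance $d$ of a continuum of diameter at
least $d'$ travels a distance $d'$ without hitting it with probability at most
$C(d/d')^{1/2}$. Taking $d'=\delta^{1/2}$ gives
$\PP(F,\,I\ge1)\le C\delta^{1/4}$ for $T\ge\delta^{1/8}$. Also
$\PP(F,\,I>i)\le e^{-ci}$, since each approach has a fixed chance of hitting $s'$.
Thus $\EE[I\I_F]\le C\delta^{1/4}\log(1/\delta)$. Integration in $T$ costs a factor
$\delta^{-1/8}$, so $\theta=1/10$ works.
\end{proof}

The third soup is fractal percolation with retention probability $e^{-u}$. Here is
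the general form of our main result. The cutoff $r$ runs through the powers of
$b$, or through all positive numbers if $\cK$ and $\mu$ are invariant under all
dilations.

\begin{teo}\label{teo:general}
Let $\mu$ be tame. There are $u_0,c>0$ and exponents $\zeta(u)\ge0$, for $u<u_0$,
with the following property. Let $r_0>0$, let $\omega_0\subset\cK$ be finite, and
let $D$ be a bounded open set whose boundary is covered by members of $\omega_0$
disjoint from $D$. For $v\in\RR^{\omega_0}$, let $R_r(v)$ be the infimum of
$\int|\nabla g|^2$ over the continuous $g\in H^1(\RR^2)$ that vanish outside $D$,
equal $v(s)$ on each $s\in\omega_0$, and are constant on each object of
$\xi_r\setminus\xi_{r_0}$.

Almost surely there are a subspace $\mathbb V\subset\RR^{\omega_0}$ and a positive
definite quadratic form $R$ on $\mathbb V$ such that, for all small $r$,
\[
R_r=\infty\ \text{ off }\mathbb V,\qquad
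|r^{\zeta}R_r-R|\le r^cR\ \text{ on }\mathbb V .
\]
Moreover, $\zeta(u)\to0$ as $u\to0$.
\end{teo}

\subsection{Harmonic functions}

Write $\cE_U(g,h)=\int_U\nabla g\cdot\nabla h$ and $\cE_U(g)=\cE_U(g,g)$, and omit
$U$ when it is the plane. A \textit{configuration} $\omega$ is a locally finite
family of continua. A function is \textit{admissible on} $U$ if it is continuous
and locally $H^1$ there, and constant on $s\cap U$ for every $s\in\omega$. It is
\textit{harmonic} in a bounded open set $U$ if, in addition, $\cE(g,h)=0$ for every
admissible $h$ that vanishes outside $U$.

Suppose that each point of $\partial U$ lies on a continuum disjoint from $U$, and
let $g$ be admissible. Then there is a unique admissible function that equals $g$
outside $U$ and is harmonic in $U$, and it minimizes $\cE_U$. To see this,
prescribe the values on the finitely many clusters contained in $U$, solve the
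Dirichlet problem in $U\setminus\bigcup\omega$, all of whose boundary points are
regular, and minimize over the prescribed values. Harmonic functions satisfy the
maximum principle in every open $W\Subset U$, as one sees by testing against
$(g-\max_{\partial W}g)_+\I_W$.

The events and suprema below that involve a quantifier over functions are
analytic, hence measurable once the probability space is completed.

\section{One step of homogenization}\label{sec:hom}

In this section all objects of $\omega$ have diameter less than $20$, and a
\textit{box} is a unit square of the grid $\ZZ^2$. Constants $c,C$ depend only on
the parameter $\Lambda$ below.

\subsection{Good boxes}

For a box $y$ with center $x_y$, let $A_y=\{x;\,3\le|x-x_y|_\infty\le7/2\}$ and
$e_y(g)=\cE_{A_y}(g)$. A \textit{circuit} of $A_y$ is a closed path in $A_y$ with
nonzero winding number around $x_y$.

\begin{defi}
The box $y$ is $(\Lambda,\rho)$-\textit{good} for $\omega$ if:
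\begin{itemize}
\item[\textbf{G1.}] some admissible function of energy at most $\Lambda\rho$ equals
$1$ on the bounded component of the complement of $A_y$ and $0$ on the unbounded
one;
\item[\textbf{G2.}] for every $g$ admissible on $A_y$ there is a circuit $\gamma_y$
of $A_y$ with $\rho\,(\osc_{\gamma_y}g)^2\le\Lambda e_y(g)$.
\end{itemize}
\end{defi}

The definition extends to squares of any size by scaling. It depends only on the
objects that meet $A_y$. Property \textbf{G1} survives the removal of objects, and
\textbf{G2} survives their addition.

Fix a set of $(\Lambda,\rho)$-good boxes, which we just call good, and call the
others bad. For good $y$, let $\chi_y\in[0,1]$ be the minimizer in \textbf{G1}.
Given $g$, let $\hat g(y)$ be one of its values on $\gamma_y$. We also regard
$\hat g$ as a function that is constant on boxes.

\begin{lema}\label{lema:basic}
Let $y$ be good and let $g$ be admissible on $y^{+5}$.
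\begin{enumerate}
\item[(a)] If $y'$ is good and shares a side with $y$, then
$\rho|\hat g(y)-\hat g(y')|^2\le C(e_y(g)+e_{y'}(g))$.
\item[(b)] If $g=t$ on a continuum of diameter at least $20$ that meets $y$, then
$\rho|\hat g(y)-t|^2\le Ce_y(g)$.
\item[(c)] $\int(g-\hat g(y))^2|\nabla\chi_y|^2\le Ce_y(g)$.
\end{enumerate}
\end{lema}

\begin{proof}
Both $\gamma_{y'}$ and the continuum in (b) have points in the two components of
the complement of $A_y$, so they meet $\gamma_y$. This gives (a) and (b).

For (c), put $m=\osc_{\gamma_y}g$ and $h=(|g-\hat g(y)|-m)_+$, so that $h=0$ on
$\gamma_y$. Let $W$ be the component of the complement of $\gamma_y$ that contains
$y$. The function $h^2(\chi_y-\I_W)$ is admissible and vanishes outside the
interior of $A_y$, so it is orthogonal to $\chi_y$. This gives
$\int h^2|\nabla\chi_y|^2\le2\int h|\nabla h||\nabla\chi_y|$, and hence
$\int h^2|\nabla\chi_y|^2\le4e_y(g)$. Finally,
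$m^2\cE(\chi_y)\le\Lambda^2e_y(g)$.
\end{proof}

We use the cutoffs $\chi_y$ to build admissible coordinates. On the union of the
good boxes, let $X=\sum_yx_y\chi_y/\sum_y\chi_y$, where the sums are over good $y$.
Elsewhere let $X(x)=x$. Then $|X(x)-x|_\infty\le4$, and
$|\nabla X|\le C\sum_y|\nabla\chi_y|$ on good boxes. If $f$ is Lipschitz, and
locally constant within distance $30$ of the bad boxes, then $f\circ X$ is
admissible. Write $\Lip_yf$ for the Lipschitz constant of $f$ on $y^{+10}$.
Lemma~\ref{lema:basic}(c) gives
\begin{equation}\label{eq:cs}
\int g^2|\nabla(f\circ X)|^2
\le C\sum_y(\Lip_yf)^2\bigl(e_y(g)+\rho\,\hat g(y)^2\bigr).
\end{equation}

An $M$-\textit{cell} is a square $\square$ of the grid $M\ZZ^2$. It is good if all
boxes within distance $100$ of it are good. In that case let
$\Phi^\square=(\Phi_1^\square,\Phi_2^\square)$ be harmonic inside $\square$ and
equal to $X$ outside, and put
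\[
\ba_{ij}(\square):=M^{-2}\cE_\square(\Phi^\square_i,\Phi^\square_j)
=M^{-2}\cE_\square(\Phi^\square_i,X_j).
\]
For other cells put $\ba(\square)=0$. If $M$ is large and $\square$ is good, then
\begin{equation}\label{eq:abounds}
c\rho\le\tr\ba(\square)\le C\rho .
\end{equation}
The upper bound follows by comparison with $X$. For the lower bound, note that
$\hat\Phi^\square_1$ increases by at least $M$ along each row of boxes of
$\square^{+20}$. By Lemma~\ref{lema:basic}(a), the energy of $\Phi_1^\square$ in
$\square^{+30}$ is at least $c\rho M^2$, and only $C\rho M$ of it lies outside
$\square$.

We fix once and for all $\Delta:=10^9$. For a square $B$ of side $\ell$, let $B^+$
be the interior of $B^{+\Delta\ell}$.

\begin{lema}\label{lema:layer}
If $M$ is large and $\square$ is a good $M$-cell, then the energy of $\Phi^\square$
in $\square\cap(\partial\square)^{+5\Delta}$ is at most $C\rho M^2/\log M$.
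\end{lema}

\begin{proof}
Let $h=\Phi_i^\square-X_i$, and let $d$ be the distance to the complement of
$\square$. For dyadic $t\in[10\Delta,\sqrt M]$, let $F=f\circ X$ with
$f=\min(1,(2-d/t)_+)$. Testing $\Phi_i^\square$ against $F^2h$ and using
\eqref{eq:cs}, we get
\[
\int_\square F^2|\nabla\Phi_i^\square|^2
\le C\int_\square\bigl(F^2|\nabla X|^2+h^2|\nabla F|^2\bigr)
\le C\rho tM+\frac C{t^2}\sum_{t/2\le d(x_y)\le3t}
\bigl(e_y(h)+\rho\,\hat h(y)^2\bigr).
\]
The function $\hat h$ vanishes at distance $4$ outside $\square$. By the discrete
Hardy inequality on rows and columns, and Lemma~\ref{lema:basic}(a), the sum of
the right side over $t$ is at most $C\rho M^2$. Now choose the best $t$.
\end{proof}

\subsection{Harmonic coordinates in a random medium}\label{sub:random}

Let $L$ be a large power of $b$. Consider a locally finite Poisson process of
objects of diameter less than $20$, whose law is invariant under the eight
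symmetries and under translations by $b^4\ZZ^2$. Let $\omega$ consist of its
objects above some threshold diameter. Suppose that boxes are declared good by a
rule that commutes with the symmetries of the grid and looks only at the objects
meeting $A_y$. Suppose also that good boxes are $(\Lambda,\rho)$-good for $\omega$,
and that every box is bad with probability at most $2L^{-10}$.

Let $Q$ be the least power of $b$ above $(\log L)^2$, and let
$J=\lceil\sqrt{\log L}\,\rceil$. Then $Q^{2J+3}=L^{o(1)}$. For $1\le j\le J+1$,
symmetry shows that the mean of $\ba$ on a $Q^{2j}$-cell is a scalar $a_j$. By
\eqref{eq:abounds}, $c\rho\le a_j\le C\rho$. Gluing the minimizers of subcells shows
that $a_{j+1}\le a_j$. So all but $C\sqrt J$ of the indices $j\le J$ satisfy
$a_j-a_{j+1}\le\rho/\sqrt J$. Fix such an index and put
\[
M:=Q^{2j},\qquad a:=a_j .
\]
From now on the grid squares of sides $M$, $QM$, $Q^2M$ and $Q^3M$ are called
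\textit{cells}, \textit{blocks}, \textit{big cells} and \textit{districts}. Cut
each block along a diagonal into two \textit{triangles}. Let $\Phi=\Phi^\square$ on
each good cell $\square$, and $\Phi(x)=x$ elsewhere. By the maximum principle,
$|\Phi(x)-x|_\infty\le M+4$.

The \textit{excess} of a good big cell $\boxplus$ is
\[
\ex(\boxplus):=|\boxplus|^{-1}\cE_\boxplus(\Phi-\Phi^\boxplus)
=Q^{-4}\sum_{\square\subset\boxplus}\tr\ba(\square)-\tr\ba(\boxplus),
\]
and the excess of any other big cell is $0$. Its mean is at most $2\rho/\sqrt J$.
A district is \textit{regular} if:
\begin{itemize}
\item[\textbf{R1.}] all boxes within distance $100$ of it are good;
\item[\textbf{R2.}] for each of its triangles, the average of $\ba$ over the cells
at distance at least $10$ from the complement of the triangle is within
$\rho Q^{-1/2}$ of $a\,\mathrm{Id}$;
\item[\textbf{R3.}] the average excess of its big cells is at most
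$3\rho/\sqrt J$.
\end{itemize}
The variables averaged here are bounded by $C\rho$, and they split into four
classes of independent variables. By Hoeffding's inequality, a district is
irregular with probability at most $L^{-10+o(1)}+CQ^4e^{-cQ}=L^{-10+o(1)}$.

Let $B$ be a square of the grid $L\ZZ^2$. For $z\in B^+$, let $H_z$ be the event
that every irregular district meeting $B^+$ is contained in $\{z\}^{+\sqrt L}$,
and let $H=\bigcup_zH_z$. If $H$ fails, there are two distant irregular districts.
So for large $L$,
\begin{equation}\label{eq:H}
\PP(H_z^{\mathsf c})\le L^{-7},\qquad \PP(H^{\mathsf c})\le L^{-14}.
\end{equation}
When two thresholds are considered together, we choose one index $j$ that suits
both, and we require regularity for both. Then \eqref{eq:H} still holds.

The remaining results of this section are deterministic statements about
realizations in $H$. We prove them by compactness, in the following
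\textit{limit setting}. Take any sequence $L\to\infty$, any media as above with the
same $\Lambda$, and any realizations in $H_z$. Rescale space, and the values of
$\Phi$, so that $B=[0,1]^2$. Divide all energies and energy densities by $a$. Pass
to a subsequence along which $z\to z_0$. We suppress the index of the sequence.
Note that $\Phi$ converges uniformly to the identity. Also, $f\circ\Phi$ is
eventually admissible if $f$ is smooth and $\nabla f$ has compact support in
$B^+\setminus\{z_0\}$.

\begin{lema}\label{lema:divcurl}
In the limit setting, let $U\subset B^+\setminus\{z_0\}$ be open. The following
limits hold vaguely on $U$.
\begin{enumerate}
\item[(i)] $\nabla\Phi_i\cdot\nabla\Phi_j\to\delta_{ij}$.
\item[(ii)] Suppose that the functions $h$ are admissible on $U$, that $\cE_U(h)$ is
bounded, and that $\hat h\to\bar h$ in $L^2_{\rm loc}(U)$. Then
$\bar h\in H^1_{\rm loc}(U)$ and $\nabla\Phi_i\cdot\nabla h\to\partial_i\bar h$.
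Moreover, $\int_U|\nabla\bar h|^2\le\liminf\cE_U(h)$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (i) follows from \textbf{R2}, because the cells omitted there are a fraction
$O(1/Q)$ of all cells.

For (ii) we first work in the original units. Let $h_*$ be continuous and affine on
each triangle, with value at each vertex equal to the average of $\hat h$ over the
four adjacent blocks. Fix a big cell $\boxplus$ well inside $U$, and let
$E=\cE_{3\boxplus}(h)$. By Lemma~\ref{lema:basic}(a) and the discrete Poincar\'e
inequality,
\begin{equation}\label{eq:poinc}
\rho\sum_{y\subset\boxplus^{+20}}
\Bigl((\Lip_yh_*)^2+(QM)^{-2}|\hat h(y)-h_*(x_y)|^2\Bigr)\le CE .
\end{equation}
Let $f$ vanish within distance $10$ of the complement of $\boxplus$, equal $1$
beyond distance $QM$ from it, and have Lipschitz constant $C/(QM)$. Put
$F=f\circ X$ and $h_1=h-h_*\circ X$, and write
\[
h=Fh_1+(1-F)h_1+h_*\circ X .
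\]
By \eqref{eq:poinc} and Lemma~\ref{lema:basic}(c), each term has energy at most
$CE$ in $\boxplus$. We pair the three terms with $\Phi_i$ on $\boxplus$.

The first is orthogonal to $\Phi_i^\boxplus$, so it contributes at most
$C(E\,|\boxplus|\ex(\boxplus))^{1/2}$. The second vanishes outside a fraction
$O(1/Q)$ of the cells, so it contributes at most $C(E\,|\boxplus|\rho/Q)^{1/2}$.
For the third, on each cell counted in \textbf{R2} we have
$\cE_\square(\Phi_i,h_*\circ X)=M^2(\ba(\square)\nabla h_*)_i$, and the remaining
cells are again a fraction $O(1/Q)$. Using \textbf{R2}, we conclude that
\[
\Bigl|\cE_\boxplus(\Phi_i,h)-a\int_\boxplus\partial_ih_*\Bigr|
\le C\bigl(E\,|\boxplus|\,(\ex(\boxplus)+\rho/Q)\bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality and \textbf{R3}, the sum of these errors over a
compact part of $U$ tends to zero after rescaling. By \eqref{eq:poinc},
$h_*\to\bar h$ weakly in $H^1_{\rm loc}(U)$. This proves the vague convergence.

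Finally, for $\tau\in C_c(U;\RR^2)$, expand
$\int_U|\nabla h-\sum_i\tau_i\nabla\Phi_i|^2\ge0$. This gives
$\liminf\cE_U(h)\ge\int(2\tau\cdot\nabla\bar h-|\tau|^2)$, and we optimize over
$\tau$.
\end{proof}

\subsection{Two consequences}

The first consequence is that the constant in the definition of a good box does
not deteriorate.

\begin{prop}\label{prop:improve}
There is an absolute constant $\Lambda_0$ with the following property. For every
$\Lambda$, if $L$ is large enough, then on $H$ the square $B$ is
$(\Lambda_0,a)$-good for $\omega$.
\end{prop}

\begin{proof}
Otherwise we may place a sequence of counterexamples in the limit setting. Fix two
open concentric square annuli whose closures are disjoint and lie in the interior
of $A_B$. The closure of one of them, say $U$, avoids $z_0$. Let $f$ be a fixed
smooth function that passes from $1$ to $0$ inside $U$. Then
$\cE(f\circ\Phi)\to\int|\nabla f|^2$, which gives \textbf{G1}.

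For \textbf{G2}, let the functions $g$ be admissible on $A_B$ with energy $1$. By
Lemma~\ref{lema:basic}(a) and the discrete Rellich theorem, after subtracting
constants and passing to a subsequence, $\hat g\to\bar g$ in $L^2(U)$. By
Lemma~\ref{lema:divcurl}, $\int_U|\nabla\bar g|^2\le1$. Let $\Gamma_t$ be the
concentric square contour of radius $t$. For a set of $t$ of positive measure, the
oscillation of $\bar g$ on $\Gamma_t\subset U$ is at most an absolute constant
$C_0$. By Fubini's theorem and Fatou's lemma, we can choose such a $t$ and a
subsequence for which $\hat g\to\bar g$ in $L^2(\Gamma_t)$ and
$L\sum_{y\cap\Gamma_t\ne\varnothing}e_y(g)$ is bounded. By
Lemma~\ref{lema:basic}(a), the values $\hat g(y)$ are then uniformly
$\frac12$-H\"older along $\Gamma_t$, so their oscillation is at most $C_0+o(1)$.
The oscillations of $g$ on the corresponding circuits $\gamma_y$ tend to zero
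uniformly. Consecutive circuits intersect, so their union contains a circuit of
$A_B$. On it, the oscillation of $g$ is at most $C_0+o(1)$.
\end{proof}

The second consequence is a two-scale expansion, which remains valid in the
presence of additional conductors held at a common potential. A box is
\textit{interior} if it is at distance at least $2\Delta$ from the complement of
its cell.

\begin{prop}\label{prop:twoscale}
There are numbers $\delta_L\to0$ such that the following holds on $H$. Add finitely
many continua to $\omega$, and let $K$ be their union, possibly empty. Suppose that
$g$ is harmonic in $B^+$ for the enlarged configuration and takes a single value on
$K$. Then there are vectors $\tau_P\in\RR^2$, indexed by the blocks $P\subset B$,
such that
\[
\rho\sum_P|P|\,|\tau_P|^2\le C\cE_{B^+}(g),\qquad
\sum_{y\subset B}\cE_{y^+}(g-g_y)\le\delta_L^2\,\cE_{B^+}(g).
\]
Here $g_y=\tau_P\cdot\Phi$ if $y\subset P$ is interior, and $g_y=0$ otherwise.
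Moreover, $\tau_P=0$ unless all cells of $P$ are good and $\dist(P,K)\ge\sqrt L$.
\end{prop}

\begin{proof}
Work in the limit setting, with $\cE_{B^+}(g)=1$. It suffices to obtain the second
bound with an arbitrarily small constant along a subsequence.

We first prove equicontinuity. By the maximum principle inside $\gamma_y$, we have
$(\osc_yg)^2\le Ce_y(g)$ for good $y\subset7B$. Let $x\in4B$, and let $\Gamma_t$ be
the square contour of radius $t\le1$ around $x$. Except for $t$ in an interval of
length $o(1)$, it meets only good boxes. For such $t>\delta$, the maximum principle
gives
\[
\bigl(\osc_{\{x\}^{+\delta}}g\bigr)^2\le(\osc_{\Gamma_t}g)^2
\le CtL\sum_{y\cap\Gamma_t\ne\varnothing}e_y(g).
\]
Integrating against $\mathrm{d}t/t$ shows that the left side is eventually at most
$C/\log(1/\delta)$. Subtract a constant so that $g$ vanishes on $K\cap4B$, or at a
corner of $B$ if this set is empty. Along a subsequence, $g$ converges uniformly on
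$4B$ to a continuous function $\bar g$. We may also assume that $K\cap4B$ converges
in the Hausdorff sense to a possibly empty set $\bar K$, on which $\bar g=0$. By
Lemma~\ref{lema:divcurl}, and because a point is removable, $\bar g\in H^1(4B)$
with $\int_{4B}|\nabla\bar g|^2\le1$.

Compose $\bar g$ with the function that fixes $0$ and has derivative $0$ on small
neighborhoods of $0$ and of $\bar g(z_0)$, and derivative $1$ elsewhere. (Ignore
$z_0$ if it lies outside $4B$.) Then mollify. This produces smooth functions
$\varphi$ that vanish near $\bar K$, are constant near $z_0$, and approximate
$\bar g$ on $3B$ both uniformly and in $H^1$.

Fix a smooth $f$, supported in the interior of $3B$, that equals $1$ on $2B$ and is
constant near $z_0$. Put $F=f\circ\Phi$ and $h=g-\varphi\circ\Phi$. Eventually
$F^2h$ is admissible and vanishes on $K$, so it is orthogonal to $g$. Hence
\[
\int F^2|\nabla h|^2=-2\int Fh\,\nabla F\cdot\nabla g
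-\int F^2\,\nabla(\varphi\circ\Phi)\cdot\nabla h .
\]
By Lemma~\ref{lema:divcurl}, the upper limit of the right side is at most
\[
2\|\bar g-\varphi\|_{L^\infty(3B)}\|\nabla f\|_{L^2}
+\Bigl|\int f^2\,\nabla\varphi\cdot\nabla(\bar g-\varphi)\Bigr|,
\]
which we can make arbitrarily small. Let $\tau_P$ be the value of $\nabla\varphi$ at
the center of $P$. The first bound and the last assertion follow from the choice of
$\varphi$. The sets $y^+$ have bounded overlap, so it remains to see that
$\sum_y\cE_{y^+}(\varphi\circ\Phi-g_y)\to0$. For interior boxes this follows from
the uniform continuity of $\nabla\varphi$. For the others it follows from
Lemma~\ref{lema:layer}.
\end{proof}

\section{Renormalizing the soup}\label{sec:ren}

Fix a tame measure $\mu$ and a large power $L$ of $b$. In this section and the next
one, the cutoff is $1$. For $n\ge0$ put $\ell_n=bL^{n-1}$. A \textit{box of level}
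$n$ is a square of the grid $\ell_n\ZZ^2$. An object has \textit{level} $n$ if its
diameter lies in $[20\ell_n,20\ell_{n+1})$. It is $n$-\textit{small} if its level is
less than $n$, and $n$-\textit{large} otherwise. From now on $c$ and $C$ are
absolute constants, while $C_L$ may depend on $L$ and $\mu$. We always take $u$
small in terms of $L$.

\subsection{Good boxes at every level}

\begin{prop}\label{prop:good}
For every large $L$ and all sufficiently small $u$, there are numbers $\rho_n$ with
$\rho_0=1$ and $c\le\rho_{n+1}/\rho_n\le C$ such that the following holds. Each box
of level $n$ is $(\Lambda_0,\rho_n)$-good for the $n$-small objects of $\xi_1$ with
probability at least $1-L^{-10}$.
\end{prop}

\begin{proof}
There are no $0$-small objects in $\xi_1$. So the claim holds for $n=0$, after
enlarging $\Lambda_0$: for \textbf{G2}, choose a suitable square contour. Assume
the claim for $n$, and apply Section~\ref{sub:random} to the $n$-small objects, in
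units of $\ell_n$. Their law has the required symmetries by \textbf{S1}. Put
$\rho_{n+1}=a$. By Proposition~\ref{prop:improve}, a box $B$ of level $n+1$ has the
desired property if $H$ occurs and no object of level $n$ meets $A_B$. This fails
with probability at most $L^{-14}+C_Lu\le L^{-10}$.
\end{proof}

By scaling, a box of level $n\ge1$ is $(\Lambda_0,\rho_{n-1})$-good for the
$n$-small objects of $\xi_L$, with the same bound on the probability. From now on
we call it \textit{good} if it has both properties. By the monotonicity of
\textbf{G1} and \textbf{G2}, there is an absolute $\Lambda$ such that
\begin{equation}\label{eq:sandwich}
\begin{array}{c}
\text{a good box of level $n$ is $(\Lambda,\rho_n)$-good for every family}\\
\text{that lies between the $n$-small objects of $\xi_L$ and those of $\xi_1$.}
\end{array}
\end{equation}

\subsection{Near misses}

Let $\eta$ be a deterministic, locally finite family of $n$-large members of $\cK$.
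We write $\PP_n^\eta$ and $\EE_n^\eta$ for the law of the configuration formed by
$\eta$ and the $n$-small objects of $\xi_1$.

For a box $B$ of level $m\ge1$, let $\cN(B)$ be the family of $m$-large objects that
meet the closure of $B^+$, and let $\kappa(B)=1+\#\cN(B)$. Two members of $\cN(B)$
are \textit{linked at} $B$ if they are joined by a finite chain of successively
intersecting objects from $\bigcup_{B''\supseteq B}\cN(B'')$. The union is over $B$
and the boxes of higher level that contain it. The box $B$ is \textit{simple} if
any two members of $\cN(B)$ are linked at $B$. This depends only on the $m$-large
objects. If $B$ is simple, an admissible function takes a single value on the
members of $\cN(B)$.

Fix a box $B$ of level $n$. For a box $B'\subseteq B$, let $\sigma(B')$ be the
number of simple boxes $B''$ with $B'\subseteq B''\subsetneq B$. For $0\le j<n$ and
$q\in[0,1]$, with the convention $0^0=1$, put
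\[
\Sigma_j(q):=\EE_n^\eta\Bigl[\sum_{B'\subseteq B\text{ of level }n-j}
\kappa(B')\,q^{\sigma(B')}\Bigr].
\]

\begin{lema}\label{lema:runs}
Let $L$ be large and then $u$ small. If $B$ is simple, then
\[
\Sigma_j(L^{-4})\le\kappa(B)L^{-\theta j/2}\quad(j\ge0),\qquad
\Sigma_j(0)\le C_Lu\,\kappa(B)L^{-\theta j/2}\quad(j\ge1).
\]
If instead any two disjoint members of $\eta$ are at distance at least $\ell_n/t$,
then $\Sigma_j(L^{-4})\le C_{L,t}\,\kappa(B)L^{-\theta j/2}$.
\end{lema}

\begin{proof}
Suppose first that $B$ is simple. We show that for $j\ge1$,
\begin{equation}\label{eq:renewal}
\Sigma_j(q)\le2qL^2\,\Sigma_{j-1}(q)
+C_Lu\sum_{i=1}^ji\,L^{-\theta i}\,\Sigma_{j-i}(q).
\end{equation}
Condition on the objects that are large at the level of the parent of $B'$. By
\textbf{S2}, the mean of $\kappa(B')$ is then at most twice the value of $\kappa$ on
the parent. So the simple boxes $B'$ contribute at most the first term.

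Suppose that $B'$ is not simple. Let $m$ be the largest integer such that two
members of $\cN(B')$ of level at least $m$ are not linked at $B'$. Since $B$ is
simple, $m<n$. Let $B''\supset B'$ be the box of level $m+1$, and let $i\ge1$ be
the difference between their levels. Let $\Pi(B')$ count the ordered pairs $(s,s')$
of disjoint members of $\cN(B')$ such that $s$ has level $m$ and $s'$ has level at
least $m$. Then $\Pi(B')\ge1$. The members of $\cN(B')$ of level above $m$ are
linked to each other, and some member of level $m$ is linked to none of them. So
their number is at most $\Pi(B')$. If $N(B')$ counts the members of level at most
$m$, we obtain
\[
\kappa(B')\le\Pi(B')\bigl(2+N(B')\bigr).
\]
Now fix $i$ and $B''$, and condition on the $(m+1)$-large objects. For a given $s'$,
apply \textbf{S3} in units of $\ell_m$, with $\delta=CL^{1-i}$; when $\delta>1$,
use \textbf{S2} instead. It shows that the number of boxes $B'\subset B''$ with
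$s,s'\in\cN(B')$, integrated over the objects $s$ of level $m$ disjoint from $s'$,
is at most $C_LL^{-\theta i}$. There are fewer than $\kappa(B'')$ choices of $s'$
above level $m$, and on average at most $C_Lu$ of level $m$. Also, $N(B')$ has mean
at most $C_Lui$. The Mecke equation \cite{LP} now bounds the conditional mean of
$\sum_{B'\subset B''}\Pi(B')(2+N(B'))$ by $C_Lu\,i\,L^{-\theta i}\kappa(B'')$.
Since $\sigma(B')\ge\sigma(B'')$, this proves \eqref{eq:renewal}.

The first bound follows by induction from $\Sigma_0=\kappa(B)$. The second follows
by inserting the first into \eqref{eq:renewal} with $q=0$. Under the last
hypothesis, two disjoint members of $\eta$ cannot both belong to $\cN(B')$ once $j$
exceeds some $j_0(t)$. So $m<n$, and \eqref{eq:renewal} holds for these $j$. For
$j\le j_0$ we use the bound $\Sigma_j\le(2L^2)^j\kappa(B)$.
\end{proof}

A box of level $m\ge1$ is \textit{safe} if it is simple and all boxes of level $m$
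at distance between $40\ell_m$ and $160\ell_m$ from it are good. A box $B$ is
\textit{exposed} if it contains a box $B'$ of level $1$ such that no box $B''$ with
$B'\subseteq B''\subsetneq B$ is safe.

\begin{lema}\label{lema:exposed}
If $B$ has level $n\ge1$, then
$\PP_n^\eta(B\text{ is exposed})\le\Sigma_{n-1}(L^{-4})$.
\end{lema}

\begin{proof}
Fix $B'$, and let $B_m$ be the box of level $m$ that contains it. The goodness of
the ring of boxes around $B_m$ depends on $m$-small objects that stay at distance
between $15\ell_m$ and $200\ell_m$ from $B_m$. For large $L$, these sets of objects
are disjoint for different $m$. They are also disjoint from all the families
$\cN(B_{m'})$, which determine simplicity. Each ring contains a bad box with
probability at most $L^{-4}$. So, conditionally on these families, none of
$B_1,\dots,B_{n-1}$ is safe with probability at most $L^{-4\sigma(B')}$. Now sum
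over $B'$.
\end{proof}

\section{Changing the cutoff}\label{sec:cutoff}

Fix $\beta\in(1,b]$. All estimates in this section are uniform in $\beta$. Let
$\omega'$ be a configuration of objects of diameter at least $1$. Those of diameter
less than $\beta$ are called \textit{new}, and $\omega$ consists of the others. New
objects are $1$-small. Good, simple and safe boxes are defined from $\omega'$.

\subsection{Flattening near the new objects}

We turn a function $g$ that is admissible for $\omega$ into one that is constant on
the new objects as well. Call a box \textit{active} if it is safe and exposed. Color
the boxes of each level by their grid coordinates modulo $1000$. We go through the
levels $k=1,2,\dots$, and within each level through the $10^6$ colors in some order.
Each round treats all active boxes of one color at once. The \textit{current
configuration} consists of $\omega$ and the new objects that meet a box treated
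earlier. The current function $\tilde g$, initially $g$, will always be admissible
for it.

To treat an active box $B$ of level $k$, build the coordinates $X$ of level $k$ from
the $k$-small objects of the current configuration. This is possible by
\eqref{eq:sandwich}. Let $f$ equal $1$ within distance $90\ell_k$ of $B$, vanish
beyond distance $110\ell_k$, and be affine in the distance in between. Put
$F=f\circ X$. Consider the ring of points at distance between $80\ell_k$ and
$120\ell_k$ from $B$. If some $k$-large objects meet it, let $t$ be the value of
$\tilde g$ on them. There is only one such value, because $B$ is simple. Otherwise
let $t$ be the average of $\tilde g$ with respect to $|\nabla F|^2\mathrm{d}x$. We
add to $\tilde g$ the increment
\[
I_Bg:=-F\,(\tilde g-t).
\]
It is linear in $g$, and it is constant on the current $k$-small objects. On a
$k$-large object it vanishes if the object meets the ring, and otherwise it is
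constant because $F$ is. In particular, it vanishes on every object of diameter
above $\Delta\ell_k$. After the round, the current function is constant on
$B^{+80\ell_k}$, and hence on the new objects that meet $B$. Finally,
\begin{equation}\label{eq:incr}
\cE(I_Bg)\le C\,\cE_{B^{+130\ell_k}}(\tilde g).
\end{equation}
This follows from \eqref{eq:cs} and Lemma~\ref{lema:basic}(a),(b), applied along the
ring. In the second case, note that our choice of $t$ minimizes
$\int(\tilde g-t)^2|\nabla F|^2$. For inactive boxes put $I_Bg=0$.

An object $s$ is \textit{visible} from a box $B$ of level $n$ if
$\dist(s,B)\le3\Delta\max(\ell_n,\diam s)$. Let $\cH(B)$ be the space of functions
on the plane that are admissible for the visible objects of $\omega$ and harmonic in
$B^+$. Define $\cH'(B)$ in the same way from $\omega'$. If $B'\subset B$, then
$\cH(B)\subset\cH(B')$ and $\cH'(B)\subset\cH'(B')$.

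Let $B$ have level $k$, and let $g\in\cH(B)$ and $g'\in\cH'(B)$. Run the procedure
on the objects visible from $B$, and define
\[
w^k_B(g,g'):=\text{the average of $\cE(I_Bg,g')$ over all orders of the colors at
levels $1,\dots,k$.}
\]
For a box $B$ of level $n>k$, let $w_B^k$ be the sum of $w^k_{B'}$ over its subboxes
$B'$ of level $k$. It depends only on the objects visible from $B$.

\begin{lema}\label{lema:local}
There is an absolute constant $C_1$ such that the following hold.
\begin{enumerate}
\item[(a)] If $B$ has level $k$, then
$|w_B^k(g,g')|\le C_1^k\,\cE_{B^+}(g)^{1/2}\cE_{B^+}(g')^{1/2}$. If $g$ is
admissible for all of $\omega$, then $I_Bg$ does not change when the invisible
objects are discarded.
\item[(b)] If $B$ has level $n\ge k$ and no $n$-large object comes within distance
$\sqrt L\,\ell_n$ of it, then $w_B^k$ does not change when all $n$-large objects are
discarded.
\item[(c)] On configurations of $n$-small objects, where $n\ge k$, the forms $w^k$
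commute with the symmetries of the grid $\ell_n\ZZ^2$.
\end{enumerate}
\end{lema}

\begin{proof}
A round at level $m$ has range $250\ell_m$. By \eqref{eq:incr}, the energy on a set
after the round is at most $C$ times the energy on its $250\ell_m$-neighborhood
before the round. The ranges of all rounds up to level $k$ add up to less than
$\Delta\ell_k/2$. This gives the bound in (a). It also shows that $I_Bg$ is
determined by $g|_{B^+}$, the objects meeting $B^+$, and the status of the boxes
$B'\subset B^+$ of level at most $k$. That status depends only on visible objects,
since every $s\in\cN(B'')$ with $B''\supseteq B'$ satisfies
$\dist(s,B')\le\Delta\diam s$.

In (b), take such a box $B'$. For $B''\supseteq B'$ of level at most $n$, the family
$\cN(B'')$ consists of $n$-small objects contained in $B^{+3\Delta\ell_n}$. These
meet no $n$-large object, so the $n$-large objects play no part in the linking at
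$B'$. For (c), the families $\cN$ are empty from level $n$ on, and a symmetry of the
grid permutes the colors at each level up to $n$.
\end{proof}

\subsection{The contraction}

Let $e_B(g,g'):=\cE_B(g,g')$. Fix $k\ge1$, and let $w$ be a linear combination of
$w^k$ and $e$ with deterministic coefficients. For a box $B$ of level $n\ge k$,
define
\[
Z_B(w):=\sup\bigl\{|w_B(g,g')|;\ g\in\cH(B),\ g'\in\cH'(B),\
\cE_{B^+}(g)\le1,\ \cE_{B^+}(g')\le1\bigr\}.
\]
Let $p=\varepsilon\log L$. We choose the parameters in this order: first
$\varepsilon$ small, then $L$ large, then $u$ small. Note that
$L^{1/p}=e^{1/\varepsilon}$. Put
\[
\|w\|_n:=\sup_{B,\eta}\Bigl(\kappa(B)^{-1}\,\EE_n^\eta\bigl[Z_B(w)^p\bigr]\Bigr)^{1/p}.
\]
For $n>k$, the supremum is over the boxes $B$ of level $n$ and the families $\eta$
for which $B$ is simple. For $n=k$ we drop the requirement that $B$ be simple. All
these norms are finite, and $\|e\|_n\le1$. At level $k$, the form $w_B^k$ vanishes
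unless $B$ is simple and exposed. So Lemmas~\ref{lema:runs}, \ref{lema:exposed}
and~\ref{lema:local} give, for small $\varepsilon$,
\begin{equation}\label{eq:base}
\|w^k\|_k\le C_1^kL^{-\theta(k-1)/(2p)}\le C\,4^{-k}.
\end{equation}
We may also assume that $L^{-\theta/(2p)}\le1/4$.

We begin with a crude estimate. Let $B$ have level $n+1>k$. Subdivide it, and keep
subdividing each piece until it is simple or has level $k$. Let $\cS_j$ be the set
of resulting boxes of level $n-j$. Since the sets $B'^+$ of a given level have
bounded overlap, $Z_B\le C\sum_j\max_{B'\in\cS_j}Z_{B'}$. The set $\cS_j$ is
determined by the $(n-j)$-large objects. Conditioning on them, we get, for every
event $F$ determined by the $n$-large objects,
\begin{equation}\label{eq:crude}
\|\I_FZ_B(w)\|_{L^p}\le C\sum_{j=0}^{n-k}\|w\|_{n-j}
\Bigl(\EE_{n+1}^\eta\Bigl[\I_F\sum_{B'\in\cS_j}\kappa(B')\Bigr]\Bigr)^{1/p}.
\end{equation}
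The parent of a box in $\cS_j$ has $\sigma=0$. So the expectation in
\eqref{eq:crude} is at most $2L^2\Sigma_j(0)$.

\begin{lema}\label{lema:step}
Given $\delta>0$, the parameters can be chosen so that the following holds for all
$n\ge k\ge1$. There is a linear functional $m_n$ with $|m_n(w)|\le C\|w\|_n$ and
$m_n(e)\ge c$, such that
\[
\|w\|_{n+1}\le C|m_n(w)|+\delta\sum_{j=0}^{n-k}4^{-j}\|w\|_{n-j}.
\]
The constants $c$ and $C$ do not depend on $\delta$.
\end{lema}

\begin{proof}
Work in units of $\ell_n$. Apply Section~\ref{sub:random}, with $\rho=\rho_n$, to
the $n$-small objects of both $\xi_\beta$ and $\xi_1$. Primes refer to the latter.

\medskip\noindent\textbf{The functional.}
Consider the configuration without $n$-large objects. For a good cell $\square$ put
\[
Y_{ij}(\square):=\frac1{\rho M^2}\sum_{y\subset\square\text{ interior}}
w_y(\Phi_i,\Phi'_j),
\]
and put $Y(\square)=0$ for other cells. This makes sense: multiplying $\Phi_i$ by a
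cutoff $f\circ X$ supported in $\square$ gives an element of $\cH(y)$ that agrees
with $\Phi_i$ on $y^+$, and the same holds for $\Phi_j'$. By \eqref{eq:abounds},
$|Y(\square)|\le C\max_{y\subset\square}Z_y$. Since $\log M=o(p)$, it follows that
$\|Y(\square)\|_{L^p}\le CM^{2/p}\|w\|_n\le C\|w\|_n$. By Lemma~\ref{lema:local}(c),
the mean of $Y(\square)$ is the same for all cells and commutes with the eight
symmetries. So it is a scalar, which we call $m_n(w)$.

To compute $m_n(e)$, let $f$ equal $1$ within distance $5$ of the complement of a
good cell and $0$ beyond distance $6$. The function
$\Phi_1'-\Phi_1-(f\circ X)(X_1'-X_1)$ vanishes outside the cell and is admissible
for the unprimed medium. So it is orthogonal to $\Phi_1$. The last of its three
terms has energy $O(\rho M)$ in the cell. Hence
$\cE_\square(\Phi_1,\Phi_1')=\cE_\square(\Phi_1)+O(\rho M^{3/2})$. With
Lemma~\ref{lema:layer}, this gives $m_n(e)=a/\rho+o(1)\ge c$ for large $L$.

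Let $Y_P$ be the average of $Y$ over the $Q^2$ cells of a block $P$. These variables
split into four classes of independent ones. The Marcinkiewicz--Zygmund inequality
gives
\begin{equation}\label{eq:mz}
\|Y_P-m_n(w)\,\mathrm{Id}\|_{L^p}\le C\sqrt p\,Q^{-1}\|w\|_n .
\end{equation}

Now let $B$ be a simple box of level $n+1$, and work under $\PP_{n+1}^\eta$. Let $E$
be the event that no object of level $n$ meets the closure of $B^+$. We estimate
$Z_B$ on three events.

\medskip\noindent\textbf{On $E^{\mathsf c}$.}
Take $F=E^{\mathsf c}$ in \eqref{eq:crude}. The expectation there is at most
$C_Lu\,\kappa(B)L^{-\theta j/2}$, by \textbf{S2} for $j=0$ and by
Lemma~\ref{lema:runs} for $j\ge1$. Thus
\[
\|\I_{E^{\mathsf c}}Z_B\|_{L^p}\le C\bigl(C_Lu\,\kappa(B)\bigr)^{1/p}
\sum_{j=0}^{n-k}4^{-j}\|w\|_{n-j}.
\]

\noindent\textbf{On $E\cap H^{\mathsf c}$.}
On $E$, every box $y\subset B$ of level $n$ is simple and has
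$\kappa(y)\le\kappa(B)$. Let $Z_*$ be the maximum of $Z_y$ over these $L^2$ boxes,
so that $Z_B\le CZ_*$. Given the $n$-large objects, $Z_y$ depends only on objects
within distance $60\Delta$ of $y$. So it is independent of the event
$H_{x_y}\subset H$. By \eqref{eq:H},
\[
\|\I_{E\cap H^{\mathsf c}}Z_B\|_{L^p}
\le C\bigl(L^2L^{-7}\kappa(B)\bigr)^{1/p}\|w\|_n
=Ce^{-5/\varepsilon}\kappa(B)^{1/p}\|w\|_n .
\]

\noindent\textbf{On $E\cap H$.}
Let $g\in\cH(B)$ and $g'\in\cH'(B)$ have energy at most $1$ in $B^+$. Each of them
takes a single value on $K=\bigcup\cN(B)$, because $B$ is simple and the linking
objects are visible. So Proposition~\ref{prop:twoscale} applies to both. The
functions $g_y$ and $g_y'$ agree on $y^+$ with elements of $\cH(y)$ and $\cH'(y)$.
By bilinearity and the Cauchy--Schwarz inequality,
\[
\Bigl|w_B(g,g')-\sum_yw_y(g_y,g'_y)\Bigr|\le C\delta_LZ_* .
\]
By Lemma~\ref{lema:local}(b), the sum on the left equals
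$\rho\sum_P|P|\,\tau_P\cdot Y_P\tau_P'$, which is at most $C\max_P|Y_P|$ in absolute
value. A maximum of $L^2$ variables costs a factor $e^{2/\varepsilon}$ in $L^p$. So
\eqref{eq:mz} gives
\[
\|\I_{E\cap H}Z_B\|_{L^p}\le C|m_n(w)|
+Ce^{2/\varepsilon}\bigl(\delta_L+\sqrt p/Q\bigr)\kappa(B)^{1/p}\|w\|_n .
\]
Add the three estimates. Taking $\varepsilon$ small, then $L$ large, then $u$ small
proves the lemma.
\end{proof}

\begin{prop}\label{prop:contraction}
For a suitable choice of $\varepsilon$ and $L$, and all small $u$, there are
deterministic numbers $\lambda_k=\lambda_k(u,\beta)$ such that for all $n\ge k\ge1$,
\[
|\lambda_k|\le C\,4^{-k},\qquad\|w^k-\lambda_ke\|_n\le C\,2^{-n-k}.
\]
\end{prop}

\begin{proof}
Put $t_{k-1}=0$. For $n\ge k$, put $t_n=m_n(w^k)/m_n(e)$ and
$x_n=\|w^k-t_{n-1}e\|_n$. Then
\[
|t_n-t_{n-1}|=|m_n(w^k-t_{n-1}e)|/m_n(e)\le Cx_n .
\]
Apply Lemma~\ref{lema:step} to $w^k-t_ne$, on which $m_n$ vanishes. This gives
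\[
x_{n+1}\le\delta\sum_{j=0}^{n-k}4^{-j}\Bigl(x_{n-j}+C\sum_{i=n-j}^nx_i\Bigr)
\le C\delta\sum_{j=0}^{n-k}4^{-j}x_{n-j}.
\]
Choose $\delta$ so that the last factor $C\delta$ is at most $1/4$. By induction,
$x_n\le2^{k-n}x_k$. So $t_n$ converges to a limit $\lambda_k$, and the bounds follow
from \eqref{eq:base}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $\varepsilon$, $L$ and $u_0$ so that Proposition~\ref{prop:contraction} holds
for $u<u_0$. Multiplicative constants may now depend on these parameters, on $u$,
and on the sets under consideration.

\subsection{The power law}

\begin{proof}[Proof of Theorem~\ref{teo:general}]
Choose $d>0$ such that $20d\le r_0$ and every member of $\omega_0$ has diameter at
least $10\Delta d$. For small $r$, let $N$ be the largest integer with
$r\ell_N\le d$. Dilate the plane by $1/r$, keeping the names $D$ and $\omega_0$. Let
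$\eta$ consist of $\omega_0$ and the $N$-large objects of original diameter less
than $r_0$ that meet $\overline D$. Let $\omega'$ consist of $\eta$ and the
$N$-small objects of diameter at least $1$. Given $\eta$, its law is $\PP_N^\eta$.
The objects left out have no effect on $R_r$ or $R_{\beta r}$.

Let $\Omega_t(r)$ be the event that $\eta$ has at most $t$ members, and that its
disjoint members are at distance at least $\ell_N/t$. In the original units, $\eta$
is part of a finite family that does not depend on $r$. So almost surely there is
$t$ such that $\Omega_t(r)$ holds for all $r$.

There are boundedly many boxes $B$ of level $N$ for which $B^+$ meets $D$. On
$\Omega_t(r)$, Lemmas~\ref{lema:runs} and~\ref{lema:exposed} show that the
conditional probability that one of them is exposed is at most $C_t2^{-N}$. Suppose
that none is exposed. Then every box of level $1$ that meets $\overline D$ lies in
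an active box of level less than $N$, namely the smallest safe box containing it.

Let $v\ne0$ satisfy $R_{\beta r}(v)<\infty$, and let $g$ be the minimizer. Let $Tg$
be the result of flattening at the levels $1,\dots,N-1$. It is constant on every
object of $\omega'$ that meets $\overline D$, and it equals $v$ on $\omega_0$. So
$\I_DTg$ is a competitor for $R_r(v)$, which is therefore finite. Let $g'$ be the
minimizer for $R_r(v)$. The Euler--Lagrange equations for $g$ and $g'$ give
\[
\cE(g,g')=R_{\beta r}(v),\qquad\cE(Tg,g')=R_r(v).
\]
For a box $B$ of level $N$, an admissible function that vanishes outside $B^+$
vanishes on the members of $\omega_0$. So $g\in\cH(B)$ and $g'\in\cH'(B)$. Put
$\lambda(\beta)=1+\sum_k\lambda_k$. Averaging over the orders of the colors and
using Lemma~\ref{lema:local}(a), we obtain
\[
R_r(v)-\lambda(\beta)R_{\beta r}(v)
=\sum_{k<N}\sum_B(w^k-\lambda_ke)_B(g,g')-\sum_{k\ge N}\lambda_k\,\cE(g,g').
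\]
The absolute value of the right side is at most
$\Theta\,(R_r(v)R_{\beta r}(v))^{1/2}$, where
\[
\Theta:=\sum_{k<N}\sum_BZ_B(w^k-\lambda_ke)+\sum_{k\ge N}|\lambda_k|
\]
does not depend on $v$. On $\Omega_t(r)$, the estimate \eqref{eq:crude}, the last
part of Lemma~\ref{lema:runs} and Proposition~\ref{prop:contraction} give
$\EE_N^\eta[\Theta]\le C_t2^{-N}$. Since $2^{-N}$ is of the order of a fixed power of
$r$, there is $c_1>0$ such that, uniformly in $\beta\in(1,b]$,
\begin{equation}\label{eq:ratio}
\PP\Bigl(\Omega_t(r),\ \exists v;\ 0<R_{\beta r}(v)<\infty,\
\Bigl|\frac{R_r(v)}{R_{\beta r}(v)}-\lambda(\beta)\Bigr|>r^{c_1}\Bigr)
\le C_tr^{c_1}.
\end{equation}

We need one example in which the energies stay finite. Take a unit box $y$, a member
of $\cK$ inside $y$, and a square $D\supset A_y$ whose boundary is covered by
members of $\cK$ disjoint from $D$; one may add segments to $\cK$ for the three soups
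of Proposition~\ref{prop:tame} only if needed, and in each of them such $D$ exists
already. For a general tame measure, any $D$ and $\omega_0$ as in the statement
serve equally well, with a small box $y$ such that $A_y\subset D$. Let $v$ equal $1$
on the inner set and $0$ on the members covering $\partial D$, and let $r_0$ be $20$
times the side of $y$. By Proposition~\ref{prop:good} and \textbf{G1}, along a
sequence $r$ proportional to $1/\ell_n$,
\begin{equation}\label{eq:example}
\PP\bigl(R_r(v)\le\Lambda_0\rho_n\bigr)\ge1/2 .
\end{equation}
By monotonicity, with probability at least $1/2$ this energy is finite for all $r$.
Since $R_r\ge R_{\beta r}$, it follows from \eqref{eq:ratio} that
$\lambda(\beta)\ge1$. Define $\zeta$ by $\lambda(b)=b^\zeta$.

Return to general data. The subspaces $\{R_r<\infty\}$ decrease as $r\downarrow0$,
so they are eventually equal to some $\mathbb V$. On them $R_r$ is a positive
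definite quadratic form. Apply the Borel--Cantelli lemma to \eqref{eq:ratio}, with
$\beta=b$ and $r=b^{-n}$. It shows that the ratios of consecutive terms of
$b^{-n\zeta}R_{b^{-n}}(v)$ are $1+O(b^{-c_1n})$, uniformly in
$v\in\mathbb V\setminus\{0\}$. This proves the convergence along the powers of $b$.

Suppose that $\mu$ is invariant under all dilations. Then \eqref{eq:ratio} holds for
all $r$, and the example shows that
$\lambda(\beta\beta')=\lambda(\beta)\lambda(\beta')$ whenever $\beta\beta'\le b$.
Since $\lambda\ge1$, this forces $\lambda(\beta)=\beta^\zeta$. For $r=b^{-n}$, apply
\eqref{eq:ratio} to all $\beta$ in a grid of mesh $r^{c_1/2}$. The probabilities
remain summable, and monotonicity in the cutoff fills the gaps of the grid. So the
theorem holds with any $c<c_1/2$.

Finally, in the example $r^\zeta R_r(v)$ has a limit in $(0,\infty]$. So
\eqref{eq:example} gives
\begin{equation}\label{eq:rho}
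\rho_n\ge c\,\ell_n^{\zeta}.
\end{equation}
This applies to every large $L$, once $u$ is small enough for
Proposition~\ref{prop:good}. As $\rho_{n+1}/\rho_n$ is bounded by an absolute
constant, $\limsup_{u\to0}\zeta(u)=O(1/\log L)$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{teo:main} and~\ref{teo:others}]
For the IPS, only finitely many sticks of length at least $r_0=1$ meet $\overline D$
\cite[Proposition~3.2]{TU}. Condition on them, and let $\omega_0$ consist of these
sticks, the sides of $D$ and the segments of $K$. Then $\cC_r(K,D)$ is the minimum of
$R_r(v)$ over the $v$ that equal $1$ on the segments of $K$. It is finite exactly
when no chain of $\xi_r$ joins $K$ to $\partial D$. So \eqref{eq:main} follows from
Proposition~\ref{prop:tame} and Theorem~\ref{teo:general}. For the loop soup, do the
same with $r_0$ smaller than the distance from $D$ to the boundary of the ambient
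domain. For fractal percolation, take $r_0=1$ and cover $\partial D$ by the eight
neighboring unit squares.

It remains to prove that $\zeta>0$. Fix $x\in D$. In each model, consider the event
that $x$ is covered or surrounded by a connected union of at most three objects with
diameters in $[b^{-i},b^{1-i})$. These events are independent for different $i$, and
their probabilities are bounded below. Suppose that one of them occurs with
$r\le b^{-i}\le r^{1/2}$, where $r$ is small. By the maximum principle, the minimizer
$g$ in \eqref{eq:cond} is constant on that union and on the regions it surrounds.
Hence the expected area of $\{\nabla g\ne0\}$, on the event $\{\cC_r<\infty\}$, is at
most $Cr^{c'}$ for some $c'>0$. On the other hand $\int|\nabla g|\ge c$, since $g$
passes from $1$ to $0$ on every line that meets $K$. By the Cauchy--Schwarz
inequality, $\EE[1/\cC_r]\le Cr^{c'}$. For $K$ and $D$ as in \eqref{eq:example}, the
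limit in \eqref{eq:main} is finite with positive probability, so $\zeta\ge c'$.
\end{proof}

\subsection{Convergence of the Green operators}

\begin{proof}[Proof of Theorem~\ref{teo:green}]
Decrease $u_0$ so that $\zeta\le1/2$. Let $\cA_r^1$ be the set of $g\in\cA_r(D)$ with
$r^\zeta\cE(g)\le1$. Then
\begin{equation}\label{eq:dual}
\langle f,r^{-\zeta}G_rf\rangle^{1/2}=\sup_{g\in\cA_r^1}\int_Dfg .
\end{equation}
For small $\delta>0$, consider the squares of the grid of mesh $\delta^{3/4}$ that
meet $D$. Let $\Pi_\delta g$ be the function that equals, on each of them, the value
of $g$ on the longest stick centered in it. We claim that
\begin{equation}\label{eq:compact}
\lim_{\delta\to0}\limsup_{r\to0}
\PP\Bigl(\sup_{g\in\cA_r^1}\|g-\Pi_\delta g\|_{L^2(D)}>C\delta^{1/4}\Bigr)=0 .
\end{equation}

Use the boxes of Proposition~\ref{prop:good}, rescaled to have sides $h_n=r\ell_n$.
Let $N$ be the largest integer with $h_N\le\delta$, and put
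$t_n=\lceil\log^2h_n\rceil$. By a Peierls bound, the following holds outside an event
of probability at most $C\sum_{n\le N}h_n^{-2}e^{-ct_n}$, which tends to $0$ with
$\delta$. For all $n\le N$, every rectangle of $t_n\times3t_n$ or $3t_n\times t_n$
boxes of level $n$ in $D^{+1}$ is crossed lengthwise by a path of
$(\Lambda_0,\rho_n)$-good boxes. We may also assume that the sticks used in
$\Pi_\delta$ are longer than $\delta^{9/10}$.

Given $g\in\cA_r^1$, let $\Gamma_n$ be the union of the circuits $\gamma_y$ of the
boxes on these crossings. It meets every continuum of diameter at least $20t_nh_n$
near $D$. Let $S$ be a square of side $s\ge t_nh_n$ near $D$. The boxes of any two of
these circuits that meet $S$ are joined by a path of at most $C(s/h_n)^2$ good boxes
in $20S$. By Lemma~\ref{lema:basic}(a) and \eqref{eq:rho},
\begin{equation}\label{eq:net}
(\osc_{\Gamma_n\cap S}g)^2\le C(s/h_n)^2h_n^{-\zeta}\,r^\zeta\cE_{30S}(g).
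\end{equation}
On each square of the grid of mesh $100t_nh_n$, let $g_n$ be the value of $g$ at some
point of $\Gamma_n$ in that square. The sets $\Gamma_n$ and $\Gamma_{n+1}$ meet in
every square of the coarser grid. So \eqref{eq:net} gives
$\|g_n-g_{n+1}\|^2_{L^2(D)}\le Ct_n^4h_n^{2-\zeta}$. The same bound, with $n=0$, holds
for $g-g_0$. Here we use that all boxes of level $0$ are good, and the Euclidean
Poincar\'e inequality for functions that vanish on a circuit. Finally, each stick used
in $\Pi_\delta$ meets $\Gamma_N$ near its center. So \eqref{eq:net} with
$s=3\delta^{3/4}$ gives $\|g_N-\Pi_\delta g\|_{L^2(D)}^2\le C\delta^{1-\zeta}$. Adding
these bounds proves \eqref{eq:compact}.

Apply Theorem~\ref{teo:general} for each $r_0=2^{-i}$, with $\omega_0$ formed by the
sides of $D$ and the sticks of $\xi_{r_0}$ that meet $\overline D$. For large $i$,
$\Pi_\delta g$ is a linear function of the values of $g$ on $\omega_0$. So, almost
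surely, $\sup_{g\in\cA_r^1}\int_Df\,\Pi_\delta g$ converges as $r\to0$, uniformly over
$\|f\|_{L^2}\le1$. With \eqref{eq:dual} and \eqref{eq:compact}, this shows that
$r^{-\zeta}G_r$ is Cauchy in probability for the operator norm. Its limit $G$ is
compact, because each $G_r$ is.

To prove injectivity, fix $x\in D$. A square annulus around $x$, similar to $A_y$, has
a positive probability of being crossed by no chain of sticks. This follows from
Proposition~\ref{prop:good} and \textbf{G1}, together with the fact that the long
sticks meeting it have finite measure. Dilation about $x$ is mixing for the soup. So,
by Fubini's theorem, almost surely almost every $x\in D$ is surrounded by arbitrarily
small uncrossed annuli of this shape. Widen each of them slightly to
$S_2\setminus S_1$, where $S_1\subset S_2$ are squares with rational corners. By
Theorem~\ref{teo:main}, the minimizers $g_r$ for $\cC_r(\partial S_1,S_2)$ have
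$r^\zeta\cE(g_r)$ bounded. They also satisfy $\I_{S_1}\le g_r\le\I_{S_2}$. Take a
sequence $r\to0$ along which $r^{-\zeta}G_r\to G$ almost surely. If $Gf=0$, then
$\int fg_r\to0$ by \eqref{eq:dual}. This is impossible for a small annulus around a
Lebesgue point at which $f\ne0$. Hence $f=0$.

The statements about semigroups follow by applying the continuous function
$x\mapsto e^{-t/x}$, extended by $0$ at the origin, to these operators. Strong
continuity follows from the injectivity of $G$, and the sub-Markov property passes to
the limit.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ahl} L. V. Ahlfors. \textit{Conformal Invariants}. McGraw-Hill, 1973.

\bibitem{ABK} S. Armstrong, A. Bou-Rabee and T. Kuusi. Superdiffusive central limit
theorem for a Brownian particle in a critically-correlated incompressible random
drift. arXiv:2404.01115.

\bibitem{AK} S. Armstrong and T. Kuusi. Renormalization group and elliptic
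homogenization in high contrast. \textit{Invent. Math.} 242 (2025), 895--1086.

\bibitem{AS} S. Armstrong and C. Smart. Quantitative stochastic homogenization of
convex integral functionals. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016),
423--481.

\bibitem{BB} M. T. Barlow and R. F. Bass. On the resistance of the Sierpi\'nski
carpet. \textit{Proc. Roy. Soc. London A} 431 (1990), 345--360.

\bibitem{BB2} M. T. Barlow and R. F. Bass. Stability of parabolic Harnack
inequalities. \textit{Trans. Amer. Math. Soc.} 356 (2004), 1501--1533.

\bibitem{BBKT} M. T. Barlow, R. F. Bass, T. Kumagai and A. Teplyaev. Uniqueness of
Brownian motion on Sierpi\'nski carpets. \textit{J. Eur. Math. Soc.} 12 (2010),
655--701.

\bibitem{BO} G. Ben Arous and H. Owhadi. Multiscale homogenization with bounded
ratios and anomalous slow diffusion. \textit{Comm. Pure Appl. Math.} 56 (2003),
80--113.

\bibitem{BK} J. Bricmont and A. Kupiainen. Random walks in asymmetric random
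environments. \textit{Comm. Math. Phys.} 142 (1991), 345--420.

\bibitem{CC} S. Cao and Z.-Q. Chen. Convergence of resistances on generalized
Sierpi\'nski carpets. arXiv:2402.01949.

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of
Mandelbrot's percolation process. \textit{Probab. Theory Related Fields} 77 (1988),
307--324.

\bibitem{CF} Z.-Q. Chen and M. Fukushima. \textit{Symmetric Markov Processes, Time
Change, and Boundary Theory}. Princeton University Press, 2012.

\bibitem{DM} G. Dal Maso and L. Modica. Nonlinear stochastic homogenization and
ergodic theory. \textit{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{DMMY} I. {\DJ}ankovi\'c, M. Markering, J. Miller and Y. Yuan. The scaling
limit of random walk and the intrinsic metric on planar critical percolation.
arXiv:2604.14122.

\bibitem{DW} J. Ding and J. Wang. Tightness for random walks driven by the
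two-dimensional Gaussian free field at high temperature. arXiv:2409.18492.

\bibitem{LP} G. Last and M. Penrose. \textit{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{Law} G. F. Lawler. \textit{Conformally Invariant Processes in the Plane}.
American Mathematical Society, 2005.

\bibitem{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \textit{Probab.
Theory Related Fields} 128 (2004), 565--588.

\bibitem{MY} J. Miller and Y. Yuan. Existence and uniqueness of the canonical
Brownian motion in non-simple conformal loop ensemble gaskets. Preprint, 2025.

\bibitem{MT} F. Murat and L. Tartar. H-convergence. In \textit{Topics in the
Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{NW} \c S. Nacu and W. Werner. Random soups, carpets and fractal dimensions.
\textit{J. Lond. Math. Soc.} 83 (2011), 789--809.

\bibitem{SW} S. Sheffield and W. Werner. Conformal loop ensembles: the Markovian
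characterization and the loop-soup construction. \textit{Ann. of Math.} 176 (2012),
1827--1917.

\bibitem{TU} A. Teixeira and D. Ungaretti. Holder continuity of interfaces for
scale-invariant Poisson stick soup. arXiv:2601.19546.

\end{thebibliography}

\end{document}
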